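\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\semb}{\overset{\mathrm s}{\hookrightarrow}}

\begin{document}

\title{A Short Proof of the Existence of Symplectic Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haim-Kislev, Hind and Ostrover proved that deleting finitely many parallel symplectic hyperplanes of codimension two from a ball can make all of its symplectic capacities arbitrarily small. This note gives a short proof that uses only calculus. The hyperplanes are explicit, and their complement is squeezed into a thin cylinder by composing two linear maps with a triangular map and a radial map of the plane.
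\end{abstract}

\section{Introduction and Results}

The basic example of rigidity for symplectic embeddings is Gromov's non-squeezing theorem~\cite{gromov}. Consider the ball $B^{2n}(r)=\{|z|<r\}$ and the cylinder $Z^{2n}(r)=\{|z_1|<r\}$ in $\C^n$, with the form $\omega=\frac i2\sum dz_j\wedge d\bar z_j$, and write $\semb$ for a symplectic embedding. The theorem says that
\begin{center}
\textit{$B^{2n}(r)\semb Z^{2n}(R)$ is impossible when $r>R$.}
\end{center}
This obstruction may disappear once a thin subset is deleted from the ball. Biran~\cite{biran} discovered Lagrangian subsets of K\"ahler manifolds, which he called barriers, whose complements contain only small balls. Sackel, Song, Varolgunes and Zhu~\cite{SSVZ} asked how large a set must be deleted from a ball before it can be squeezed, and showed that a Lagrangian disc suffices to squeeze $B^4(\sqrt2)$ into $Z^4(1)$. Opshtein and Schlenk~\cite{OS} treated four-dimensional balls of any size by deleting finitely many Lagrangian discs.

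\medskip

Haim-Kislev, Hind and Ostrover~\cite{HHO} found that symplectic submanifolds can be barriers as well. Their result is phrased in terms of the following notion, which goes back to~\cite{EH}.

\begin{definition}
A \emph{symplectic capacity} $c$ assigns a value in $[0,\infty]$ to each $2n$-dimensional symplectic manifold, in such a way that
\begin{itemize}
\item $M\semb N$ implies $c(M)\le c(N)$;
\item multiplying the symplectic form by $a\neq0$ multiplies $c$ by $|a|$;
\item $B^{2n}(1)$ and $Z^{2n}(1)$ both have capacity $\pi$.
\end{itemize}
\end{definition}

By a \emph{symplectic hyperplane} we mean an affine subspace of $\C^n$ of real codimension two on which $\omega$ is nondegenerate.

\begin{theorem}[{\cite[Theorem 1.3]{HHO}}]\label{thm-barriers}
Let $n>1$ and $\delta>0$. There are finitely many pairwise disjoint symplectic hyperplanes whose union $\Sigma$ satisfies $c(B^{2n}(1)\setminus\Sigma)<\pi\delta^2$ for all symplectic capacities $c$. Moreover, no symplectic embedding $B^{2n}(\delta)\semb B^{2n}(1)$ avoids $\Sigma$.
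\end{theorem}

The only earlier proof we know is the one in~\cite{HHO}; the sequel~\cite{HHO2} obtains sharp estimates, but relies on the embedding constructed there. Our purpose is to give a simpler proof. It yields the following explicit statement, in which $\Z^2$ stands for $\Z+i\Z\subset\C$, and the ball is replaced by the whole cylinder.

\begin{theorem}\label{thm-explicit}
Let $n>1$ and $0<\eps<1$, and set
$$\Sigma_\eps:=\bigl\{z\in\C^n \,:\, z_2+\sqrt{1-\eps^2}\,\bar z_1\in\eps^2\Z^2\bigr\}.$$
Then $\Sigma_\eps$ is a locally finite union of parallel symplectic hyperplanes, and
$$Z^{2n}(1)\setminus\Sigma_\eps\semb Z^{2n}(3\eps).$$
\end{theorem}

\noindent{\bf Idea of the proof:} Take $n=2$. For $k$ close to $1$, a linear symplectic map carries the cylinder onto a thin neighborhood of the almost Lagrangian plane $\{w_1=k\bar w_2\}$. Doubling $w_2$ would turn this plane into $\{w_1=\frac k2\bar w_2\}$. The latter is far from Lagrangian, so a thin neighborhood of it is a thin symplectic cylinder. Doubling does not preserve area, but off a fine lattice it is uniformly close to a map that does. To see this, enlarge the punctures to round holes that take up three quarters of the plane, even out the Jacobian, and then double.

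\begin{remark}
The strategy of imitating a non-symplectic dilation on the complement of a lattice is that of~\cite{HHO}, where it is traced to~\cite{hind}. The simplification is in the two parts that carry the work.

First, the planar map is obtained in~\cite{HHO} as the flow of a contracting vector field. That field is built from local primitives along a grid and near the punctures, which are normalized by an isotopy, glued, and corrected by a cohomological argument. Here the map is given by two formulas, and there is no flow. The point is that the Jacobian of a radial map that opens a puncture can extend smoothly over the puncture, although the map itself does not.

Second, \cite{HHO} approximates a convex body by a union of products, compares the two using support functions, and then quotes a lemma of Eliashberg~\cite{eliashberg} on non-symplectic linear maps. All of this is replaced by the identity~\eqref{eq-identity} below and the triangle inequality.
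\end{remark}

\begin{remark}
Each of the maps we use is classical. The linear maps are the Bogoliubov, or two-mode squeezing, transformations. The observation that a linear symplectic image of a ball can have uniformly small slices is due to Polterovich (see~\cite{guth} and~\cite[Example 3.1]{HHO}). The radial map is modeled on the symplectic blow-up. The triangular map is the Knothe--Rosenblatt rearrangement~\cite{knothe,rosenblatt}, which serves as an explicit form of Moser's theorem~\cite{moser} on the torus. The properties we need are verified below. The only result we quote in proving the two theorems is non-squeezing, for the last sentence of Theorem~\ref{thm-barriers}.
\end{remark}

\noindent{\bf Structure of the paper:} Section~\ref{sec-main} derives both theorems from a lemma about the plane, which is proved in Section~\ref{sec-lemma}. Section~\ref{sec-angle}, which is not needed for the theorems, shows that the same computation gives the sharp upper bound for fine grids found in~\cite{HHO2}.

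\section{Proof of the Main Theorem}\label{sec-main}

By a \emph{cell} of $\eps\Z^2$ we mean a closed square of side $\eps$ with vertices in $\eps\Z^2$. The following is a variant of~\cite[Lemma 2.1]{HHO}, which we prove from scratch in Section~\ref{sec-lemma}.

\begin{lemma}\label{lem-plane}
For each $\eps>0$ there is a smooth embedding $\varphi$ of $\C\setminus\eps\Z^2$ into itself that has constant Jacobian $\frac14$ and satisfies $\varphi(Q\setminus\eps\Z^2)\subset Q$ for all cells $Q$. In particular, $2\varphi$ is symplectic and $|\varphi(w)-w|\le\sqrt2\,\eps$ for all $w$.
\end{lemma}

For $-1<k<1$ define a real linear map of $\C^n$ by
$$T_k(z):=\left(\frac{z_1+k\bar z_2}{\sqrt{1-k^2}},\ \frac{z_2+k\bar z_1}{\sqrt{1-k^2}},\ z_3,\dots,z_n\right).$$
This map is symplectic. Indeed,
\begin{align*}
(dz_1+k\,d\bar z_2)\wedge(d\bar z_1+k\,dz_2)={}&dz_1\wedge d\bar z_1-k^2\,dz_2\wedge d\bar z_2\\
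&+k\,(dz_1\wedge dz_2-d\bar z_1\wedge d\bar z_2),
\end{align*}
and adding the same expression with the indices $1$ and $2$ exchanged leaves $(1-k^2)(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)$. Also, directly from the definition,
\begin{equation}\label{eq-identity}
w_1-k\bar w_2=\sqrt{1-k^2}\,z_1\qquad\text{for } w=T_k(z).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-explicit}}]
Put $k=\sqrt{1-\eps^2}$. Then $\Sigma_\eps=T_k^{-1}\{w_2\in\eps\Z^2\}$, which proves the first assertion. With $\varphi$ as in Lemma~\ref{lem-plane}, the formula
$$\Phi(z):=T_{-k/2}\bigl(w_1,\,2\varphi(w_2),\,w_3,\dots,w_n\bigr),\qquad w=T_k(z),$$
defines a symplectic embedding $\C^n\setminus\Sigma_\eps\semb\C^n$, being a composition of three symplectic embeddings. By~\eqref{eq-identity}, its first coordinate is
$$\Phi_1(z)=\frac{w_1-k\,\overline{\varphi(w_2)}}{\sqrt{1-k^2/4}}
=\frac{\eps z_1+k\,\overline{\bigl(w_2-\varphi(w_2)\bigr)}}{\sqrt{1-k^2/4}}.$$
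For $|z_1|\le1$ this gives $|\Phi_1(z)|\le\frac{2}{\sqrt3}(1+\sqrt2)\,\eps<3\eps$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-barriers}}]
Take $0<\eps<\min\{1,\delta/3\}$, and let $\Sigma$ consist of the finitely many hyperplanes of $\Sigma_\eps$ that meet the unit ball. Theorem~\ref{thm-explicit} gives $B^{2n}(1)\setminus\Sigma\semb Z^{2n}(3\eps)$. Hence $c(B^{2n}(1)\setminus\Sigma)\le9\pi\eps^2<\pi\delta^2$ for every capacity $c$, and by non-squeezing $B^{2n}(\delta)$ does not embed symplectically into $B^{2n}(1)\setminus\Sigma$.
\end{proof}

\begin{remark}
On the unit ball $|z_2+k\bar z_1|<\sqrt2$, so $O(\delta^{-4})$ hyperplanes suffice as $\delta\to0$, with a constant independent of $n$.
\end{remark}

\section{Dependence on the K\"ahler Angle}\label{sec-angle}

In~\cite{HHO2} the K\"ahler angle of a hyperplane is defined as $t=|\omega(n_1,n_2)|$, where $n_1,n_2$ are orthonormal normals. For $\{z_2+k\bar z_1=\mathrm{const}\}$ one may take the normals in the directions $(k,1,0,\dots,0)$ and $(-ik,i,0,\dots,0)$, so that
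$$t=\frac{1-k^2}{1+k^2}.$$
By~\cite[Theorem 1.3]{HHO2}, if a grid of hyperplanes of angle $t\in(0,1)$ is deleted from the unit ball, then the largest capacity of what remains tends to $\pi t$ (in our normalization) as the mesh tends to zero. The upper bound is derived there from the embedding of~\cite{HHO} and Clarke's dual action principle. It also follows by changing the constants in the definition of $\Phi$.

\begin{proposition}
Let $n>1$, $0<k<1$ and $\eps>0$. For every symplectic capacity $c$,
$$c\bigl(B^{2n}(1)\setminus T_k^{-1}\{w_2\in\eps\Z^2\}\bigr)\le\pi\bigl(\sqrt t+\sqrt2\,\eps\bigr)^2.$$
\end{proposition}

\begin{proof}
Put $\kappa=2k/(1+k^2)<1$, so that $1-\kappa k=t$ and $k-\kappa=-kt$. For $|z|<1$ and $w=T_k(z)$, the Cauchy--Schwarz inequality gives
$$|w_1-\kappa\bar w_2|=\frac{t\,|z_1-k\bar z_2|}{\sqrt{1-k^2}}<\sqrt t.$$
Let $N\ge1$ and $L=2^N$. The iterate $\varphi^N$ has Jacobian $L^{-2}$ and still keeps every point in its cell. Therefore
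$$z\mapsto T_{-\kappa/L}\bigl(w_1,\,L\varphi^N(w_2),\,w_3,\dots,w_n\bigr)$$
is a symplectic embedding of the set in question, and its first coordinate has modulus
$$\frac{\bigl|w_1-\kappa\,\overline{\varphi^N(w_2)}\bigr|}{\sqrt{1-\kappa^2/L^2}}<\frac{\sqrt t+\sqrt2\,\eps}{\sqrt{1-L^{-2}}}.$$
Letting $N\to\infty$ gives the bound.
\end{proof}

\section{Proof of the Planar Lemma}\label{sec-lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-plane}}]
Conjugating by a dilation, we may assume that $\eps=1$.

We first open each puncture to a round hole of area $\frac34$. Since $3<\pi$, there is an increasing diffeomorphism $u:[0,\frac14]\to[\frac3{4\pi},\frac14]$ that equals the identity near $\frac14$. Define an embedding $f$ of $\C\setminus\Z^2$ into itself by
$$f(p+re^{i\theta}):=p+\sqrt{u(r^2)}\,e^{i\theta}\qquad\text{for } p\in\Z^2,\ 0<r<\tfrac12,$$
and by the identity outside these disjoint discs. Since $f$ moves points radially from the vertices, it keeps each point in every cell containing it. As $\omega=\frac12\,d(r^2)\wedge d\theta$, the Jacobian of $f$ is $u'(|z-p|^2)$ on the disc around $p$, and it is $1$ elsewhere. It therefore extends to a smooth, positive, $\Z^2$-periodic function $\rho$ on the whole plane. The image of a cell is that cell with four quarter holes removed, so $\int_{[0,1]^2}\rho=\frac14$.

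To even out the Jacobian, put $m(x):=\int_0^1\rho(x,s)\,ds$ and
$$K(x,y):=\left(4\int_0^x m(s)\,ds,\ \ \frac1{m(x)}\int_0^y\rho(x,s)\,ds\right).$$
The first component is an increasing diffeomorphism of $\R$ that fixes every integer. For each $x$, so is the second component as a function of $y$. Thus $K$ is a smooth bijection of the plane that fixes $\Z^2$ pointwise and maps every cell onto itself. Its differential is triangular with determinant $4\rho>0$, so $K$ is a diffeomorphism.

The embedding $\varphi:=f\circ K^{-1}$ of $\C\setminus\Z^2$ into itself therefore respects the cells, and its Jacobian at the point $K(z)$ is $\rho(z)/(4\rho(z))=\frac14$.
\end{proof}

\end{document}
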